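\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\Sn}{\mathfrak S_n}

\title{Doubling the equatorial disk by minimizing the Dirichlet energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A. Folha, F. Pacard and T. Zolotareva have shown that, for large $n$, the unit $3$-ball contains embedded free boundary minimal surfaces of genus $0$ and of genus $1$ which have $n$ boundary components and converge to the equatorial disk with multiplicity two. We give a short proof of their theorem. We minimize the Dirichlet energy among equivariant maps defined on a sphere or a torus with $n$ slits, and then maximize this minimum over one or two real parameters. The proof works for $n\geq 3$ in genus $0$ and for $n \geq 10$ in genus $1$.
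\end{abstract}

\maketitle

\section{Introduction and statement of the result.}

Let $B^3$ be the open unit ball of $\R^3$ and let $S^2=\partial B^3$. A {\em free boundary minimal surface} is a compact minimal surface whose interior lies in $B^3$ and which meets $S^2$ at a right angle along its boundary. The equatorial disk and the critical catenoid are the classical examples. The search for others received its impetus from A. Fraser and R. Schoen \cite{FS}, who related these surfaces to the maximization of the first Steklov eigenvalue.

\medskip

In \cite{FPZ}, A. Folha, F. Pacard and T. Zolotareva obtained two families of examples by gluing. They joined two copies of the disk by $n$ half-catenoids placed along the equator, with or without a further catenoid at the center, and perturbed the result into a minimal surface. Variational constructions followed. D. Ketover \cite{Ket}, and G. Franz and M. Schulz \cite{FrS}, used equivariant min-max theory in genus $0$. M. Karpukhin, R. Kusner, P. McGrath and D. Stern \cite{KKMS} obtained doublings of the disk of every topological type by maximizing the first Steklov eigenvalue among symmetric metrics. The behavior of their surfaces for large topology was then studied by M. Karpukhin, P. McGrath and D. Stern \cite{KMS}.

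\medskip

Each of these approaches rests on a substantial analytic theory. The purpose of this paper is to prove the theorem of \cite{FPZ} with textbook tools only: the direct method, regularity for linear elliptic equations, the uniformization of disks and annuli, and the monotonicity formula.

\medskip

Identify $\R^3$ with $\C\times\R$ and put $\omega=e^{2\pi i/n}$. The symmetry group $\Sn\subset O(3)$ of \cite{FPZ} is the group of order $4n$ generated by
\begin{equation}\label{group}
(w,x_3)\mapsto(\omega w,x_3),\qquad (w,x_3)\mapsto(\bar w,x_3),\qquad (w,x_3)\mapsto(w,-x_3).
\end{equation}
The following is \cite[Theorem 1.1]{FPZ}, with explicit bounds on $n$ and on the area.

\begin{theorem}\label{main}
There exist free boundary minimal surfaces $\Sigma_n$ of genus $0$, for all $n\geq3$, and $\tilde\Sigma_n$ of genus $1$, for all $n\geq10$, which are connected, embedded, invariant under $\Sn$ and have $n$ boundary components. Their areas belong to $[2\pi(1-\frac1n),2\pi)$.

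As $n\to\infty$, the surfaces $\Sigma_n$ converge to the open horizontal unit disk on compact subsets of $B^3$, and the surfaces $\tilde\Sigma_n$ converge to the punctured disk on compact subsets of $B^3\setminus\{0\}$. In both cases the convergence is smooth and has multiplicity two.
\end{theorem}

The closest earlier work is \cite{KKMS}. From that paper and from \cite{FS} we take the general scheme: solve a problem in each conformal class, maximize over the classes, and exclude degeneration by strict inequalities. In \cite{KKMS} the first step is an eigenvalue maximization, carried out through the min-max theory of harmonic maps of M. Karpukhin and D. Stern \cite{KS}; D. Vinokurov \cite{Vin} has since simplified it. Our point is that, once the action of $\Sn$ on the target $\R^3$ is prescribed, this step can be replaced by a plain minimization, whose solution is unique up to signs. No eigenvalue has to be optimized, and no bubbling analysis or multiplicity bound is needed. In a related spirit, J. Choe, A. Fraser and R. Schoen \cite{CFS} find free boundary minimal surfaces in rectangular boxes from an energy function on a finite dimensional space of symmetric surfaces, and A. Ros \cite{Ros} uses equivariant harmonic maps from closed surfaces to spheres.

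\medskip

Several other ingredients are adapted from known arguments, and we prove them in the form we need. Obtaining conformality by varying the conformal structure goes back to J. Douglas and R. Courant \cite{Cou}. That a positive component yields regularity and uniqueness is familiar for harmonic maps into a hemisphere \cite{HKW,SS}; a general regularity theory at a free boundary is in \cite{Sch}. Embeddedness comes from the Li--Yau type inequality of A. Volkmann \cite{Vol}, see also S. Brendle \cite{Bre}.

\medskip

What is new here is the proof. We do not claim that the surfaces are new, nor do we prove that they coincide with those of \cite{FPZ} or \cite{KKMS}. Gluing also gives a fine description of the necks, which is not part of the theorem and which we do not recover.

\section{Plan of the paper.}

In section 3 we introduce the slit surfaces, which depend on two parameters $(\delta,r)$, and the least energy $m(\delta,r)$. In section 4 we show that the minimizer is smooth and unique up to signs. Section 5 contains the estimates of $m$. In section 6 we prove that, at a maximum of $m$, the minimizer is a conformal embedding. In section 7 we show that the maxima exist and let $n$ tend to infinity.

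\section{Equivariant maps defined on slit spheres and tori}

Fix $n\geq3$. For $\delta\in(0,1)$ and $r\in[0,1)$ we set
\[
A_r=\{z\in\C : r\leq|z|\leq1\},\qquad
\Gamma_\delta=\left\{e^{i\theta} : \operatorname{dist}\left(\theta,\tfrac{2\pi}{n}\mathbb Z\right)\geq\tfrac{\delta\pi}{n}\right\}.
\]
Thus $A_0$ is the closed disk, and $\Gamma_\delta$ consists of $n$ arcs which fill the fraction $1-\delta$ of the unit circle $S^1$. Let $\Lambda$ be the closure of $\partial A_r\setminus\Gamma_\delta$. It consists of $n$ arcs centered at the $n$-th roots of unity and, if $r>0$, of the circle $|z|=r$.

Take the Riemann sphere if $r=0$, or the torus $\C^*/(z\sim r^2z)$ if $r>0$, and cut it open along $\Gamma_\delta$. With a square root as chart at each tip of a slit, we obtain a compact connected Riemann surface $M$, of genus $0$ or $1$ respectively, with $n$ smooth boundary curves. We let the generators \eqref{group} act on $M$ by
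\[
z\mapsto\omega z,\qquad z\mapsto\bar z,\qquad z\mapsto1/\bar z .
\]
Then $M$ is made of two copies of $A_r$, glued along $\Lambda$ and exchanged by the last generator. We fix a smooth invariant conformal metric on $M$ and denote by $\nu$ the outward unit normal of $\partial M$.

A map $Y\in H^1(M,\R^3)$ is {\em equivariant} if $Y\circ g=gY$ for all $g\in\Sn$. By restriction, such maps correspond to the maps $(F,h)\in H^1(A_r,\C\times\R)$ satisfying
\begin{equation}\label{equiv}
\begin{gathered}
F(\omega z)=\omega F(z),\qquad F(\bar z)=\overline{F(z)},\\
h(\omega z)=h(\bar z)=h(z),\qquad h=0\ \text{ on }\Lambda .
\end{gathered}
\end{equation}
We use both descriptions. Since $\omega\notin\R$, a real valued $F$ satisfying \eqref{equiv} vanishes identically.

We call $Y$ {\em admissible} if it is equivariant and $|Y|\geq1$ almost everywhere on $\partial M$, that is, on $\Gamma_\delta$. We define
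\[
E(Y)=\frac1{4\pi}\int_M|\nabla Y|^2=\frac1{2\pi}\int_{A_r}|\nabla Y|^2,\qquad
m(\delta,r)=\inf\{E(Y) : Y\text{ admissible}\}.
\]
By conformal invariance, the integral over $A_r$ may be computed in the Euclidean metric.

\begin{lemma}\label{exist}
Every minimizing sequence has a subsequence which converges strongly in $H^1$ to a minimizer. Every minimizer $X$ satisfies $|X|\leq1$ in $M$, $|X|=1$ on $\partial M$, and
\begin{equation}\label{EL}
\int_M\nabla X\cdot\nabla V\geq0\quad\text{for all $V\in H^1(M,\R^3)$ with $V\cdot X\geq0$ on $\partial M$.}
\end{equation}
In particular, $X$ is harmonic in the interior of $M$.
\end{lemma}

\begin{proof}
The group $\Sn$ fixes no nonzero vector, so equivariant maps have mean zero. By the Poincar\'e inequality, a minimizing sequence has a subsequence which converges weakly in $H^1$. The traces converge in $L^2(\partial M)$, so the limit is admissible and hence a minimizer. Since the energies converge, the convergence is strong.

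If $X$ is a minimizer, then $X'=X/\max(1,|X|)$ is admissible and $|\nabla X'|\leq|\nabla X|/\max(1,|X|)$. Hence $\nabla X=0$ almost everywhere on $\{|X|>1\}$. The equivariant map $X-X'$ is therefore constant, and so it is zero.

In \eqref{EL}, replacing $V$ by the average of the maps $g^{-1}V\circ g$, $g\in\Sn$, preserves both the integral and the sign condition. We may thus assume that $V$ is equivariant. Then $X+sV$ is admissible for $s\geq0$, and we differentiate its energy at $s=0$.
\end{proof}

Let $Z$ be the admissible map which is equal to $(z,0)$ on $A_r$. Its energy is $1-r^2$. It is equal to $(1/\bar z,0)$ on the other half of $M$, so it is not $C^1$ at the interior point $z=1$ and cannot be a minimizer. Therefore
\begin{equation}\label{upper}
m(\delta,r)<1-r^2 .
\end{equation}

\section{Analysis of the minimizers}

In this section $(\delta,r)$ is fixed. Consider the subsets
\[
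U_2=\{\operatorname{Im}z>0\},\qquad U_3=A_r\setminus\Lambda
\]
of $M$. They are connected and relatively open, and they contain points of $\partial M$. For $j=2,3$, the fixed curves in $M$ of the reflection $x_j\mapsto-x_j$ divide $M$ into $U_j$ and its mirror image. By a {\em sector} we mean one of the $2n$ closed cones $k\pi/n\leq\arg z\leq(k+1)\pi/n$ of $\C$.

\subsection{Positivity and regularity}

\begin{proposition}\label{reg}
There exists a minimizer $X=(X_1,X_2,X_3)=(F,h)$ which is smooth on $M$ up to the boundary and has the following properties.
\begin{enumerate}
\item[(i)] For $z\in A_r$, the points $z$ and $F(z)$ lie in a common sector, and $h(z)\geq0$.
\item[(ii)] $X_2>0$ on $U_2$. Either $X_3>0$ on $U_3$, or the third component of every minimizer vanishes identically.
\item[(iii)] $|X|<1$ in the interior of $M$, and $\partial_\nu X=\rho X$ on $\partial M$, where $\rho>0$ and
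\begin{equation}\label{mass}
\int_{\partial M}\rho=4\pi\, m(\delta,r).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
{\em Folding.} Take a minimizer $Y$, with $Y_3\not\equiv0$ if there is such a minimizer. For $t\geq0$ define
\[
\Pi(te^{i\phi},x_3)=(te^{i\tau(\phi)},|x_3|),\qquad \tau(\phi)=\min\{\operatorname{dist}(\phi,\pi\mathbb Z),\pi/n\}.
\]
The map $\Pi:\R^3\to\R^3$ is $1$-Lipschitz and preserves the norm. It sends each of the planes $\R\times\R$, $e^{i\pi/n}\R\times\R$ and $\C\times\{0\}$ into itself. An $H^1$ map on the fundamental domain $\Omega=A_r\cap\{0\leq\arg z\leq\pi/n\}$ extends to an equivariant map exactly when it sends $\{\arg z=0\}$, $\{\arg z=\pi/n\}$ and $\Lambda\cap\Omega$ into these three planes respectively. Hence $\Pi\circ Y|_\Omega$ extends to an admissible map $X$ with $E(X)\leq E(Y)$. This minimizer satisfies (i), so that $X_j\geq0$ on $U_j$ for $j=2,3$. Moreover $|X_3|=|Y_3|$.

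\smallskip

{\em Positivity.} Let $e_1,e_2,e_3$ be the standard basis. Apply \eqref{EL} to $V=\varphi e_j$, where $\varphi\geq0$ has compact support in $U_j$ and need not vanish on $\partial M$. We find that $X_j$ is weakly superharmonic in $U_j$, and remains so after even reflection in a conformal boundary chart. By the mean value inequality and connectedness, either $X_j\equiv0$, or $X_j$ is bounded below by a positive constant near each point of $U_j$.

If $X_2\equiv0$, then $F$ is real, so $F\equiv0$. The trace of $h$ on $S^1$ is then the characteristic function of $\Gamma_\delta$. This is impossible, since that function is not in $H^{1/2}(S^1)$. We have proved (ii).

\smallskip

{\em Regularity.} The set $U_2$ contains a whole component of $\partial M$, and the rotations permute the components transitively. It is thus enough to work in a conformal half-disk chart at a point of $\partial M\cap U_2$, in which $0<c\leq X_2\leq1$. Let $\varphi$ be smooth and vanish near the curved side of the half-disk. The fields $V=\pm\varphi\,(X_2e_i-X_ie_2)$ are orthogonal to $X$, so \eqref{EL} gives
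\[
\int X_2^2\,\nabla W_i\cdot\nabla\varphi=0,\qquad\text{where}\quad W=X/X_2 .
\]
Each $W_i$ is therefore a weak solution of the scalar, uniformly elliptic equation $\operatorname{div}(X_2^2\nabla W_i)=0$, with Neumann condition on the diameter.

We now use linear theory \cite[Chapters 6 and 8]{GT}, locally and up to the diameter. By even reflection and the De Giorgi--Nash theorem, $W\in C^{0,\alpha}$ for some $\alpha\in(0,1)$. Suppose that $W\in C^{k,\alpha}$. The map $X$ is harmonic and equals $W/|W|$ on the diameter, where $|W|\geq1$, so $X\in C^{k,\alpha}$. The coefficient $X_2^2$ is then $C^{k,\alpha}$, and Schauder theory gives $W\in C^{k+1,\alpha}$. By induction, $X$ is smooth.

\smallskip

{\em The boundary condition.} By \eqref{EL}, $\int_{\partial M}\partial_\nu X\cdot V=0$ whenever $V\cdot X=0$ on $\partial M$. Hence $\partial_\nu X=\rho X$ with $\rho=\frac12\partial_\nu|X|^2$. Since $\Delta|X|^2=2|\nabla X|^2$ and $X$ is not constant, the strong maximum principle and Hopf's lemma give $|X|<1$ in the interior and $\rho>0$. Integrating the same identity gives \eqref{mass}.
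\end{proof}

From now on, $X=(F,h)$ denotes this minimizer.

\subsection{Uniqueness}

\begin{proposition}\label{unique}
The only minimizers are $(\pm F,\pm h)$, with independent signs.
\end{proposition}

\begin{proof}
Put $Q(v)=\int_M|\nabla v|^2-\int_{\partial M}\rho v^2$ and let $Y$ be a minimizer. The quadratic form $(a,b)\mapsto Q(aY_1+bY_2)$ is invariant under a rotation of order $n\geq3$, so $Q(Y_1)=Q(Y_2)$. Since $|Y|=1$ on $\partial M$, \eqref{mass} yields
\begin{equation}\label{sum}
2Q(Y_2)+Q(Y_3)=4\pi E(Y)-\int_{\partial M}\rho=0 .
\end{equation}

Let $j\in\{2,3\}$ be such that $X_j>0$ on $U_j$. For $v$ smooth with compact support in $U_j$, we multiply $\Delta X_j=0$ by $v^2/X_j$ and integrate by parts. This gives Jacobi's identity
\[
Q(v)=\int_{U_j}X_j^2\,|\nabla(v/X_j)|^2 .
\]
The function $Y_j$ is odd under the reflection $x_j\mapsto-x_j$. It thus vanishes on the fixed curves, and its restriction to $U_j$ is an $H^1$ limit of such functions $v$. By Fatou's lemma,
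\[
Q(Y_j)\geq2\int_{U_j}X_j^2\,|\nabla(Y_j/X_j)|^2\geq0 .
\]
By Proposition \ref{reg}(ii), the only case not covered is $j=3$ with $X_3\equiv Y_3\equiv0$. In all cases, \eqref{sum} forces $Y_2=aX_2$ and $Y_3=bX_3$ for some real constants $a,b$.

The horizontal part of $Y-aX$ is real, hence zero, so $Y=(aF,bh)$. On $\partial M$ we have
\[
a^2|F|^2+b^2h^2=1=|F|^2+h^2 .
\]
At the tip of a slit $h=0$, so $a^2=1$. Then either $b^2=1$, or $h$ vanishes on $\partial M$ and hence everywhere.
\end{proof}

\section{The least energy as a function of the parameters}

\subsection{Upper bounds}

Points have zero capacity in the plane. Given a finite set $P\subset A_0$ invariant under $z\mapsto\omega z$ and $z\mapsto\bar z$, there are therefore invariant Lipschitz functions $\psi:A_0\to[0,1]$, equal to $1$ near $P$, with support arbitrarily close to $P$ and with arbitrarily small $H^1$ norm. We call them {\em cut-off functions at $P$}.

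\begin{lemma}\label{usc}
The function $m$ is upper semicontinuous on $(0,1)\times[0,1)$. Moreover, for every $R\in(0,1)$,
\begin{equation}\label{ends}
\lim_{\delta\to1}\ \sup_{r}\,m(\delta,r)=0,\qquad
\limsup_{\delta\to0}\ \sup_{r\leq R}\,m(\delta,r)\leq\frac1{\log(1/R)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $(F,h)$ be the minimizer for $(\delta,r)$, which is continuous on $A_r$. If $r>0$, extend it to $A_0$, harmonically for $F$ and by zero for $h$. For small $\e>0$, the map
\[
Y=(1-\e)^{-2}\left(F,(h-\e)^+\right)
\]
has norm greater than $1$ near $\Gamma_\delta$, and its last component vanishes near $\Lambda$. If $r=0$, we also multiply this component by $1-\psi$, where $\psi$ is a cut-off function at $\{0\}$. Then $Y|_{A_{r'}}$ is admissible for all $(\delta',r')$ close to $(\delta,r)$. Its energy is continuous in $r'$, and at $r'=r$ it is as close to $m(\delta,r)$ as we wish. This proves the semicontinuity.

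Let $\psi$ be a cut-off function at the midpoints of the arcs of $\Gamma_\delta$. The map $(\psi z,0)$ has arbitrarily small energy on $A_0$, and it is admissible for all $r$ once $\delta$ is close to $1$. This gives the first limit.

Finally, let $\psi$ be a cut-off function at the $n$-th roots of unity and put $\ell(z)=(1-\log|z|/\log R)^+$. The map
\[
\left(z\sin\tfrac{\pi\psi}2,\ \ell\cos\tfrac{\pi\psi}2\right)
\]
has norm $1$ on $S^1$, and it is admissible for all $r\leq R$ once $\delta$ is small. Its energy on $A_0$ is arbitrarily close to that of $(0,\ell)$, which is $1/\log(1/R)$.
\end{proof}

\subsection{Lower bounds}

Let $Y$ be admissible for $(\delta,r)$, and let $\hat Y$ be the harmonic extension of $Y|_{S^1}$ to the disk. Then $\hat Y$ is admissible for $(\delta,0)$. By \eqref{equiv}, we can write on $S^1$
\[
Y_1+iY_2=\sum_{k\in 1+n\mathbb Z}a_ke^{ik\theta},\qquad Y_3=\sum_{k\in n\mathbb Z}b_ke^{ik\theta}.
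\]
The energy of $\hat Y$ on the disk is $E(\hat Y)=\sum|k||a_k|^2+\sum|k||b_k|^2$, and $\hat Y_3(0)=b_0$.

\begin{lemma}\label{lower}
We have $m(\frac1n,0)\geq1-\frac1n$.
\end{lemma}

\begin{proof}
Let $Y$ be admissible for $(\frac1n,0)$, and let $\|\cdot\|$ be the norm of $L^2(S^1,\frac{d\theta}{2\pi})$. Since $Y_3$ vanishes on a fraction $\frac1n$ of $S^1$, the Cauchy--Schwarz inequality gives $b_0^2\leq(1-\frac1n)\|Y_3\|^2$. Therefore
\[
\|Y_3\|^2\leq n\sum_{k\neq0}|b_k|^2\leq\sum|k||b_k|^2 .
\]
Also $\|Y_1+iY_2\|^2\leq\sum|k||a_k|^2$, since $0\notin1+n\mathbb Z$. Hence $E(Y)\geq E(\hat Y)\geq\|Y\|^2\geq1-\frac1n$.
\end{proof}

\begin{lemma}\label{hole}
If $Y$ is admissible for $(\delta,e^{-T})$, where $0<T<\infty$, then
\[
E(Y)\geq(\tanh T)\,E(\hat Y)+\frac{\hat Y_3(0)^2}{T}.
\]
\end{lemma}

\begin{proof}
Write $Y(e^{-t+i\theta})=\sum y_k(t)e^{ik\theta}$ with $y_k(t)\in\C^3$, so that
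\[
E(Y)=\sum_k\int_0^T\left(|y_k'|^2+k^2|y_k|^2\right)dt,\qquad E(\hat Y)=\sum_k|k||y_k(0)|^2 .
\]
For $k\neq0$ and given $y_k(0)$, the integral is least when $y_k$ is a multiple of $\cosh k(T-t)$. It is thus at least $|k|\tanh(|k|T)|y_k(0)|^2\geq|k|(\tanh T)|y_k(0)|^2$. The third component of $y_0$ goes from $b_0$ to $0$, so the term $k=0$ is at least $b_0^2/T$.
\end{proof}

\section{From maxima of the least energy to embedded minimal surfaces}

\subsection{Conformality}

\begin{proposition}\label{conf}
Assume that $(\delta,r)$ is a maximum point of the restriction of $m$ to $(0,1)\times\{0\}$, or of its restriction to $(0,1)\times(0,1)$. Then $X$ is weakly conformal.
\end{proposition}

\begin{proof}
For a map $Y$ on $A_r$, let $G(Y)$ be the $2\times2$ matrix $(\partial_iY\cdot\partial_jY)$ in Euclidean coordinates. Let $\Theta$ be the trace-free part of $G(X)$, and let $\chi\geq0$ be a smooth radial function with compact support in the interior of $A_r$. For $s>0$, the metric $g_s=\exp(-s\chi\Theta)$ on $A_r$ is smooth, has determinant $1$, and is invariant under $z\mapsto\omega z$ and $z\mapsto\bar z$. The corresponding energy is
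\[
E_s(Y)=\frac1{2\pi}\int_{A_r}\operatorname{tr}\left(e^{s\chi\Theta}\,G(Y)\right).
\]

By uniformization, there is an orientation preserving conformal diffeomorphism $\Phi:(A_r,g_s)\to A_{r'}$, where $r'=0$ if and only if $r=0$. We normalize it by $\Phi(1)=1$ and, if $r=0$, by $\Phi(0)=0$. It conjugates $z\mapsto\omega z$ to a conformal automorphism of $A_{r'}$ which preserves $S^1$, and fixes $0$ if $r=0$. This is a rotation, and its angle is $2\pi/n$ because $\Phi$ preserves the cyclic order on $S^1$. Likewise, $\Phi$ conjugates $z\mapsto\bar z$ to the reflection which fixes $1$. So $\Phi$ commutes with both symmetries, and consequently $\Phi(\Gamma_\delta)=\Gamma_{\delta'}$ for some $\delta'\in(0,1)$.

Composing a minimizer for $(\delta',r')$ with $\Phi$, we get a map $Y^s$ which is admissible for $(\delta,r)$ and satisfies
\[
E_s(Y^s)=m(\delta',r')\leq m(\delta,r)\leq E(Y^s).
\]
Since $E\leq e^{Cs}E_s$ for a constant $C$, it follows that $E(Y^s)\to m(\delta,r)$ as $s\to0$. By Lemma \ref{exist} and Proposition \ref{unique}, along a sequence $s\to0$ the maps $Y^s$ converge strongly in $H^1$ to one of the maps $(\pm F,\pm h)$. Whatever the signs, $G(Y^s)\to G(X)$ in $L^1$. Hence
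\[
0\geq\frac{2\pi}s\left(E_s(Y^s)-E(Y^s)\right)=\int_{A_r}\chi\operatorname{tr}\left(\Theta\,G(Y^s)\right)+O(s)\ \longrightarrow\ \int_{A_r}\chi\,|\Theta|^2 .
\]
As $\chi$ is arbitrary, $\Theta=0$ in the interior of $A_r$. By symmetry and continuity, $X$ is weakly conformal on $M$.
\end{proof}

\subsection{Embeddedness}

\begin{proposition}\label{emb}
If $X$ is weakly conformal, then it is an embedding, and $X(M)$ is an $\Sn$-invariant free boundary minimal surface with area $2\pi m(\delta,r)$ and boundary length $4\pi m(\delta,r)$. Moreover $h>0$ on $U_3$.
\end{proposition}

\begin{proof}
Since $X$ is harmonic and weakly conformal, for every $a\in\R^3$ we have, where $X\neq a$,
\[
\Delta\log|X-a|=\frac{|\nabla X|^2}{|X-a|^2}-\frac{2\,|(X-a)\cdot\nabla X|^2}{|X-a|^4}\geq0 .
\]
Fix $p\in X(M)$ and put
\[
f=\log|X-p|+\log|X-p^*|,\qquad p^*=p/|p|^2,
\]
the second term being omitted if $p=0$. This function is smooth and subharmonic away from $X^{-1}(p)$. On $\partial M\setminus X^{-1}(p)$, using $|X-p^*|=|X-p|/|p|$ when $p\neq0$, we find
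\[
\partial_\nu f=\rho\,\frac{(1-p\cdot X)+(|p|^2-p\cdot X)}{|X-p|^2}=\rho .
\]

Let $q\in X^{-1}(p)$ and let $\zeta$ be a conformal coordinate centered at $q$. If $|p|<1$, then $q$ is an interior point and $X-p=\operatorname{Re}(c\,\zeta^{k})+O(|\zeta|^{k+1})$ for some $k=k_q\geq1$ and $c\in\C^3\setminus\{0\}$. Conformality gives $c\cdot c=0$, so the leading term has norm $|c||\zeta|^k/\sqrt2$. Thus $q$ is isolated in $X^{-1}(p)$, and the flux of $\nabla f$ through a small circle around $q$ tends to $2\pi k_q$.

If $|p|=1$, then $q\in\partial M$. The differential of $X$ at $q$ is conformal, and it is nonzero because $\rho>0$. So $q$ is again isolated, and we set $k_q=1$. Now $f=2\log|X-p|$, and the flux through a small half-circle around $q$ tends to $2\pi$.

In both cases, the divergence theorem, \eqref{mass} and \eqref{upper} give
\[
2\pi\sum_{q\in X^{-1}(p)}k_q\leq\int_{\partial M}\rho=4\pi\,m(\delta,r)<4\pi .
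\]
So $p$ has a single preimage, which is not a branch point, and $X$ is an embedding.

The image is minimal because $X$ is conformal and harmonic. By Proposition \ref{reg}(iii), its interior lies in $B^3$ and it meets $S^2$ orthogonally. Its area is $\frac12\int_M|\nabla X|^2$ and its boundary length is $\int_{\partial M}\rho$. Finally, $h\equiv0$ would give $X(z)=X(1/\bar z)$, contradicting injectivity. Hence $h>0$ on $U_3$ by Proposition \ref{reg}(ii).
\end{proof}

\section{The maximization argument}

\subsection{The surfaces of genus $0$}

Let $n\geq3$. By Lemma \ref{usc}, in which $R$ can be taken arbitrarily small, the function $m(\cdot,0)$ is upper semicontinuous and tends to $0$ at both ends of $(0,1)$. By Lemma \ref{lower}, its supremum is at least $1-\frac1n$. It therefore attains its maximum, and Propositions \ref{conf} and \ref{emb} provide the surface $\Sigma_n=X(M)$.

\subsection{The surfaces of genus $1$}

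Let $n\geq10$, so that $2/\log n<1-\frac1n$. The set
\[
\left\{(\delta,r)\in(0,1)\times[0,1) : m(\delta,r)\geq1-\tfrac1n\right\}
\]
is nonempty by Lemma \ref{lower}, and it lies in $\{r\leq n^{-1/2}\}$ by \eqref{upper}. It is compact by Lemma \ref{usc} with $R=n^{-1/2}$. Hence $m$ attains its maximum over $(0,1)\times[0,1)$ at some point $(\delta,r)$. We claim that $r>0$.

Suppose that $r=0$, and write $m_0=m(\delta,0)$. By Propositions \ref{conf} and \ref{emb}, the minimizer $(F,h)$ for $(\delta,0)$ has $h(0)>0$. Let $Y^T$ be a minimizer for $(\delta,e^{-T})$. Maximality and Lemma \ref{hole} give
\[
m_0\geq(\tanh T)\,E(\hat Y^T)+\frac{\hat Y^T_3(0)^2}{T},\qquad\text{while}\qquad E(\hat Y^T)\geq m_0 .
\]
Consequently, as $T\to\infty$,
\[
E(\hat Y^T)\to m_0\qquad\text{and}\qquad \hat Y^T_3(0)^2\leq m_0\,T\,(1-\tanh T)\to0 .
\]
By Lemma \ref{exist} and Proposition \ref{unique}, a subsequence of the harmonic functions $\hat Y^T_3$ converges to $\pm h$ in $H^1$, hence also at the origin. So $h(0)=0$, a contradiction.

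Thus $r>0$ and $M$ has genus $1$. Propositions \ref{conf} and \ref{emb} provide the surface $\tilde\Sigma_n=X(M)$.

\subsection{Conclusion}

In both cases the maximal value $m$ satisfies $1-\frac1n\leq m<1-r^2$. This gives the area bounds and shows that $r\to0$ as $n\to\infty$. It remains to prove the convergence of the surfaces. We omit the index $n$ from $m$, $\delta$, $r$ and $X=(F,h)$.

Each of the $2n$ sides of the slits is mapped by $X$ to a curve on $S^2$ of length $2\pi m/n<2\pi/n$ whose endpoints are on the equator. This curve stays within spherical distance $\pi/n$ of the equator. Hence $|F|\geq\cos\frac\pi n$ on $\partial M$ and, by the maximum principle, $|h|\leq\frac\pi n$ on $M$. Recall that $Z=(z,0)$ on $A_r$. By Proposition \ref{reg}(i), we get $X\cdot Z\geq\cos^2\frac\pi n$ on $\partial M$. Integrating by parts and using \eqref{mass}, we obtain
\[
E(X-Z)=E(X)+E(Z)-\frac1{2\pi}\int_{\partial M}\rho\,X\cdot Z\leq m+1-2m\cos^2\frac\pi n\ \longrightarrow\ 0 .
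\]
The map $X-Z=(F-z,h)$ is harmonic in the interior of $A_r$, and $F-z$ has mean zero on circles centered at $0$. Interior estimates for harmonic functions now show that $X\to Z$ smoothly on compact subsets of the open disk in genus $0$, and of the open punctured disk in genus $1$.

Let $d\in(0,\frac14)$ and $0<\e<d^2/4$, and set
\[
\begin{array}{lll}
K=\{|x|\leq1-2d\},& N=\{|z|\leq1-\e\}&\text{in genus }0,\\[1mm]
K=\{2d\leq|x|\leq1-2d\},\quad& N=\{\e\leq|z|\leq1-\e\}\quad&\text{in genus }1.
\end{array}
\]
On $N$ the map $F$ tends smoothly to the identity. For large $n$, the piece $X(N)$ and its mirror image are therefore the graphs over $F(N)$ of the functions $\pm h\circ F^{-1}$. These two graphs are disjoint, and each converges smoothly to $N\times\{0\}$.

The rest of the surface has area at most
\[
2\pi-2\operatorname{Area}(N)+o(1)\leq4\pi\e+o(1),
\]
which is less than $\pi d^2$ for large $n$. Its boundary lies within distance $\e+o(1)$ of $S^2$, or of $S^2\cup\{0\}$ in genus $1$, and hence at distance greater than $d$ from $K$. By the monotonicity formula, a compact minimal surface which passes through a point $p$ and has no boundary in the ball of radius $d$ about $p$ has area at least $\pi d^2$. So the rest of the surface does not meet $K$, and inside $K$ the surface consists exactly of the two graphs. Since $d$ is arbitrary, Theorem \ref{main} is proved. \qed

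\begin{thebibliography}{99}

\bibitem{Bre} S. Brendle, {\em A sharp bound for the area of minimal surfaces in the unit ball}, Geom. Funct. Anal. 22 (2012), 621--626.

\bibitem{CFS} J. Choe, A. Fraser and R. Schoen, {\em Free boundary minimal surfaces in products of balls}, arXiv:2510.17729.

\bibitem{Cou} R. Courant, {\em Dirichlet's principle, conformal mapping, and minimal surfaces}, Interscience, 1950.

\bibitem{FPZ} A. Folha, F. Pacard and T. Zolotareva, {\em Free boundary minimal surfaces in the unit $3$-ball}, Manuscripta Math. 154 (2017), 359--409.

\bibitem{FrS} G. Franz and M. B. Schulz, {\em Topological control for min-max free boundary minimal surfaces}, arXiv:2307.00941.

\bibitem{FS} A. Fraser and R. Schoen, {\em Sharp eigenvalue bounds and minimal surfaces in the ball}, Invent. Math. 203 (2016), 823--890.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic partial differential equations of second order}, Springer, 2001.

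\bibitem{HKW} S. Hildebrandt, H. Kaul and K.-O. Widman, {\em An existence theorem for harmonic mappings of Riemannian manifolds}, Acta Math. 138 (1977), 1--16.

\bibitem{KKMS} M. Karpukhin, R. Kusner, P. McGrath and D. Stern, {\em Embedded minimal surfaces in $\mathbb S^3$ and $\mathbb B^3$ via equivariant eigenvalue optimization}, arXiv:2402.13121.

\bibitem{KMS} M. Karpukhin, P. McGrath and D. Stern, {\em Large topology asymptotics for spectrally extremal minimal surfaces in $\mathbb B^3$ and $\mathbb S^3$}, arXiv:2502.10225.

\bibitem{KS} M. Karpukhin and D. Stern, {\em Min-max harmonic maps and a new characterization of conformal eigenvalues}, arXiv:2004.04086.

\bibitem{Ket} D. Ketover, {\em Free boundary minimal surfaces of unbounded genus}, arXiv:1612.08691.

\bibitem{Ros} A. Ros, {\em Minimal immersions by first eigenfunctions of Riemann surfaces with large conformal automorphism groups. The Klein quartic}, arXiv:2610.25592.

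\bibitem{SS} E. Sandier and I. Shafrir, {\em On the uniqueness of minimizing harmonic maps to a closed hemisphere}, Calc. Var. Partial Differential Equations 2 (1994), 113--122.

\bibitem{Sch} C. Scheven, {\em Partial regularity for stationary harmonic maps at a free boundary}, Math. Z. 253 (2006), 135--157.

\bibitem{Vin} D. Vinokurov, {\em Conformal optimization of eigenvalues on surfaces with symmetries}, arXiv:2502.03756.

\bibitem{Vol} A. Volkmann, {\em A monotonicity formula for free boundary surfaces with respect to the unit ball}, Comm. Anal. Geom. 24 (2016), 195--221.

\end{thebibliography}

\end{document}
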